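\documentclass[12pt,a4paper,aps,preprint,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\calC}{{\mathcal C}}

\begin{document}

\title{Dispersive limits on dark states with electromagnetic form factors at electron colliders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A neutral dark fermion $\chi$ with a dipole moment, an anapole moment or a charge radius is usually sought at colliders through missing energy. We show that ordinary fermion-pair production can constrain it more strongly. We assume that the new sector couples to the standard model only through hypercharge, that its vacuum polarization obeys the usual dispersion relation, and that its other states lie above a scale $\Lambda$. Analyticity of the form factor then forces a minimum value of the oblique parameter $Y$, which we derive in closed form for all four operators. For weak $\chi\bar\chi$ rescattering, existing LEP data limit the anapole moment and charge radius to about $9\times10^{-7}\,({\rm TeV}/\Lambda)$ GeV$^{-2}$. This surpasses the LHC monojet limit for $\Lambda\gtrsim0.4$ TeV, and does so by an order of magnitude at the scales where that limit is valid. CEPC could reach $2.3\times10^{-7}\,({\rm TeV}/\Lambda)$ GeV$^{-2}$, which for $\Lambda=1$ TeV is four to ten times below its projected monophoton reach. For dipole moments the method extends the reach of electron colliders beyond the pair-production threshold, but does not improve the limits on light states.
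\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A dark sector may contain electrically neutral particles that still interact with light. For a Dirac fermion $\chi$, the leading interactions are the magnetic and electric dipole moments (MDM and EDM), of mass-dimension 5, and the anapole moment and charge radius (AM and CR), of mass-dimension 6.

These couplings have been constrained with electron beams and meson decays \cite{Chu:2018qrm}, proton beams \cite{Chu:2020ysb}, stellar cooling \cite{Chu:2019rok} and LEP monophoton data \cite{Fortin:2011hv,Chu:2018qrm}. In Ref.~\cite{Arina:2020mxo} they were written in terms of the hypercharge field and confronted with LHC monojet data, which give the best collider limit at dimension 6. Later monojet studies of the anapole moment can be found in Refs.~\cite{Choi:2024,Bera:2026}, and the validity of such limits is examined in Ref.~\cite{Adams:2026}. In Ref.~\cite{Zhang:2022}, Zhang, Song and Chen computed the monophoton reach of BESIII, STCF, Belle II and CEPC. At dimension 6 they found that only CEPC improves on the LHC, by about a factor of two.

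Virtual effects have also been considered. The contribution of a $\chi$ loop to the running of $\alpha$ was used in Refs.~\cite{Sigurdson:2004zp,Chu:2018qrm}. At dimension 6 it gives a limit of $3.2\times10^{-5}$ GeV$^{-2}$, weaker than missing-energy searches. Loops of effective dark-fermion vertices in precision observables were studied more recently in Refs.~\cite{Kala:2026,Vignaroli:2026}. Such loops are sensitive to the unknown physics at the cutoff \cite{Contino:2020tix}. For the oblique parameter $Y$ \cite{Barbieri:2004qk}, a dispersion relation is known to fix the sign of that unknown contribution \cite{Cacciapaglia:2006pk,Englert:2019zmt}.

In this work, we bound its size from below in terms of the moments of $\chi$. An analytic form factor with a given value at zero momentum cannot be arbitrarily small above the cutoff, so the high-energy region must contribute a definite amount to $Y$. The technique comes from the unitarity bounds on hadronic form factors \cite{Okubo:1971jf,Boyd:1994tt}, in the version that uses the phase below the inelastic threshold \cite{Omnes:1958hv,Caprini:1999ws}. To our knowledge, the resulting inequalities, Eqs.~(\ref{eq:main6}) and (\ref{eq:main5}), and the collider limits that follow from them are new. All numbers below are evaluations of closed formulas with published inputs.

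Section~\ref{sec:model} defines the interactions and our assumptions. The lower bounds on $Y$ are derived in Sec.~\ref{sec:signal} and applied to LEP and CEPC in Sec.~\ref{sec:limits}. We compare with other searches in Sec.~\ref{sec:con}.

\section{Dark states with hypercharge form factors}
\label{sec:model}

We use the operators and normalization of Ref.~\cite{Zhang:2022},
\begin{equation}
{\cal L}_\chi=\frac12\bar\chi\sigma^{\mu\nu}\left(\mu_\chi^B+i d_\chi^B\gamma^5\right)\chi\,B_{\mu\nu}
+\bar\chi\gamma^\mu\left(b_\chi^B-a_\chi^B\gamma^5\right)\chi\,\partial^\nu B_{\mu\nu},
\label{eq:lag}
\end{equation}
and likewise switch on one structure at a time. The electromagnetic moments are $\calC_\chi=c_W\calC_\chi^B$ for $\calC_\chi=\mu_\chi,d_\chi,a_\chi,b_\chi$, where $c_W$ and $s_W$ are the cosine and sine of the weak angle. Dipole moments are quoted in units of $\mu_B=296$ GeV$^{-1}$. In a complete theory the vertex at momentum transfer $s$ is proportional to $\calC_\chi^B F(s)$, with $F(0)=1$.

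Write the inverse hypercharge propagator, including the new sector, as $q^2[1+P(q^2)]$ with $P(0)=0$, and let $\rho={\rm Im}\,P/\pi$. By unitarity $\rho$ is a sum of non-negative terms, one for each final state. The $\chi\bar\chi$ term is $s\sigma/(4\pi^2\alpha c_W^2)$, where $\sigma$ is the one-photon cross section for $e^+e^-\to\chi\bar\chi$. With the cross sections of Refs.~\cite{Chu:2018qrm,Zhang:2022},
\begin{equation}
\rho_\chi(s)=\frac{(1+n)(\calC_\chi^B)^2}{24\pi^2}\,s\,\phi(s),\qquad
\phi(s)=s^n\,w(s)\,|F(s)|^2 .
\label{eq:rho}
\end{equation}
Here $n=0$ at dimension 5 and $n=1$ at dimension 6. The function $w$ vanishes below threshold, and with $\beta=(1-4m_\chi^2/s)^{1/2}$ it is
\begin{equation}
w_{\rm MDM}=\beta\Big(1+\frac{8m_\chi^2}{s}\Big),\qquad
w_{\rm CR}=\beta\Big(1+\frac{2m_\chi^2}{s}\Big),\qquad
w_{\rm EDM}=w_{\rm AM}=\beta^3 .
\end{equation}

Let $\Lambda>2m_\chi$ be a scale below which $\chi\bar\chi$ is the only relevant channel of the new sector. Any use of Eq.~(\ref{eq:lag}) at a collider presupposes such a scale above the energies probed. We make three assumptions.

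\begin{itemize}
\item[(1)] The new sector couples to the standard model (SM) only through $B_\mu$, and $P$ obeys the once-subtracted dispersion relation of an ordinary conserved current. Thus
\begin{equation}
Y(q^2)\equiv\frac{m_W^2}{q^2}\,{\rm Re}\,P(q^2)=m_W^2\;{\rm PV}\!\int\frac{\rho(s)\,ds}{s(s-q^2)},
\label{eq:disp}
\end{equation}
with $\rho=\rho_\chi$ below $\Lambda^2$ and $\rho\geq\rho_\chi$ above it. The parameter $Y$ of Ref.~\cite{Barbieri:2004qk} is $Y(0)$, and $\hat S=\hat T=W=0$. Kinetically mixed vectors, loops of heavy hypercharged $SU(2)_L$ singlets, and composite sectors built from such singlets are of this type.

\item[(2)] $F$ is real-analytic in the plane cut along $s\geq4m_\chi^2$. It is continuous up to the cut, except for at most power-like growth at infinity and at finitely many points $s\geq\Lambda^2$. For $4m_\chi^2<s<\Lambda^2$, the product $F(s+i0)e^{-i\delta(s)}$ is real, where the phase $\delta$ is H\"older continuous, vanishes at threshold and satisfies
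\begin{equation}
\delta(s)\leq\delta_0\,s/\Lambda^2,\qquad \delta_0\geq0.
\label{eq:phase}
\end{equation}
This phase describes $\chi\bar\chi$ rescattering. A self-interaction $g_*^2/\Lambda^2$ gives $\delta_0$ of order $g_*^2/8\pi$, and analyses based on Eq.~(\ref{eq:lag}) set it to zero.

\item[(3)] When $Y$ is probed above threshold, $q^2>4m_\chi^2$, the form factor does not fall steeply at collider energies. Precisely, for $s<2q^2$ we require $d\phi/d\ln s\geq0$ at dimension 6 and $d\phi/d\ln s\geq-1/4$ at dimension 5. Both conditions hold for $F=1$: then $\phi$ is increasing for AM, CR and EDM, and $dw_{\rm MDM}/d\ln s>-0.22$.
\end{itemize}

No model is adopted for the spectrum or the shape of $F$ above $\Lambda$. For $q^2<\Lambda^2$, Eqs.~(\ref{eq:rho}) and (\ref{eq:disp}) give
\begin{equation}
Y(q^2)\geq\frac{(1+n)\,m_W^2\,\calC_\chi^2}{24\pi^2c_W^2}\,I(q^2),\qquad
I(q^2)={\rm PV}\!\int_0^\infty\frac{\phi(s)\,ds}{s-q^2}.
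\label{eq:YI}
\end{equation}

Two checks confirm the normalization. First, $\pi s_W^2M_Z\rho_\chi(M_Z^2)$ is the width $\Gamma(Z\to\chi\bar\chi)$ of Refs.~\cite{Arina:2020mxo,Zhang:2022}. Second, a narrow vector of mass $M$, kinetic mixing $\epsilon$ and coupling $g_*$ to a light $\chi$ has $|b_\chi^B|=\epsilon g_*/M^2$ and $\Gamma=g_*^2M/12\pi$. Its Breit--Wigner form factor gives $I(0)=\pi M^3/\Gamma$, so the right-hand side of Eq.~(\ref{eq:YI}) equals the tree-level value $Y=\epsilon^2m_W^2/M^2$.

\section{Minimal virtual signal at $e^+e^-$ colliders}
\label{sec:signal}

\subsection{Constraint from analyticity}

In this section $x=s/\Lambda^2$ and $r=4m_\chi^2/\Lambda^2$. For $r\leq y\leq1$, define
\begin{equation}
\Omega_y(x)=\exp\left[\frac{\sqrt{y-x}}{\pi}\int_r^y\frac{\delta(x')\,dx'}{\sqrt{y-x'}\,(x'-x)}\right].
\end{equation}
This function has phase $\delta(x)$ on the upper side of $r<x<y$ and unit modulus for $x>y$. Both it and its inverse are bounded. Equation~(\ref{eq:phase}) implies
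\begin{equation}
\ln\Omega_y(0)\leq\frac{\delta_0\sqrt y}{\pi}\int_0^y\frac{dx'}{\sqrt{y-x'}}\leq\frac{2\delta_0}{\pi}\equiv\Delta .
\end{equation}

The ratio $F/\Omega_y$ is real for all $x<y$, so it is analytic in the plane cut along $x\geq y$. The logarithm of its modulus is therefore subharmonic there, and is bounded at $x=0$ by its Poisson integral. The map $x\mapsto\sqrt{y-x}$ onto a half-plane gives the Poisson kernel
\begin{equation}
p_y(x)=\frac{\sqrt y}{\pi x\sqrt{x-y}},\qquad\int_y^\infty p_y\,dx=1 .
\end{equation}
Since $F(0)=1$, the rescaled form factor $\hat F=e^\Delta F$ obeys
\begin{equation}
\int_y^\infty p_y(x)\ln|\hat F(x)|^2\,dx\geq0\qquad(r\leq y\leq1).
\label{eq:jensen}
\end{equation}

We write $\langle\cdots\rangle$ for the average with weight $p_1$. With $k=\sqrt{x-1}$, this weight is $2\,dk/[\pi(1+k^2)]$. The integral $\int_0^\infty\ln(k^2+c^2)\,dk/(1+k^2)=\pi\ln(1+c)$, valid for $c\geq0$, then gives
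\begin{equation}
e^{\langle\ln(1/p_1)\rangle}=4\pi,\qquad
e^{\langle\ln(1-z/x)\rangle}=\eta(z)^2,\qquad
\eta(z)\equiv\frac{1+\sqrt{1-z}}{2}\quad(z\leq1).
\label{eq:avg}
\end{equation}

From now on $q^2\leq\Lambda^2/2$. If $q^2\leq4m_\chi^2$, the integrand of $I$ is non-negative. Otherwise we separate the region around the pole,
\begin{equation}
{\rm PV}\!\int_0^{2q^2}\frac{\phi(s)\,ds}{s-q^2}
=\int_0^1\frac{d\tau}{\tau}\left[\phi\big(q^2(1+\tau)\big)-\phi\big(q^2(1-\tau)\big)\right].
\label{eq:pv}
\end{equation}
By assumption (3), this is non-negative at dimension 6. At dimension 5 it is at least
$-\frac14\int_0^1\frac{d\tau}{\tau}\ln\frac{1+\tau}{1-\tau}=-\pi^2/16$.

\subsection{Mass-dimension 6 operators}

The region $s<\Lambda^2$ contributes a non-negative amount to $I$, and we drop it. For the remainder, Jensen's inequality $\langle X\rangle\geq e^{\langle\ln X\rangle}$ and Eqs.~(\ref{eq:jensen}) and (\ref{eq:avg}) give
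\begin{equation}
I(q^2)\geq\Lambda^2e^{-2\Delta}\left\langle\frac{w\,|\hat F|^2}{(1-q^2/s)\,p_1}\right\rangle
\geq\frac{4\pi\Lambda^2e^{-2\Delta}K}{\eta(q^2/\Lambda^2)^2},
\label{eq:I6}
\end{equation}
where the mass dependence is contained in $K=e^{\langle\ln w\rangle}$:
\begin{equation}
K_{\rm AM}=\eta(r)^3,\qquad K_{\rm CR}=\eta(r)\,\eta(-r/2)^2 .
\end{equation}
Inserting this in Eq.~(\ref{eq:YI}), we obtain for $\calC_\chi=a_\chi,b_\chi$
\begin{equation}
\boxed{\;Y(q^2)\geq\frac{m_W^2\Lambda^2\,\calC_\chi^2}{3\pi c_W^2}\;
\frac{K\,e^{-4\delta_0/\pi}}{\eta(q^2/\Lambda^2)^2}\;}
\label{eq:main6}
\end{equation}
The last factor tends to one for $m_\chi^2,|q^2|\ll\Lambda^2$ and $\delta_0\ll1$. A pointlike loop cut off at $s=\Lambda^2$ would give $I(0)=\Lambda^2$. Analyticity guarantees at least $4\pi$ times that value.

The constant is close to optimal. Take $m_\chi\to0$ and
$F=2(1-x)^{-1/4}/(1+\sqrt{1-x})$, which has $\delta=0$. The region $x>1$ contributes $4\pi\Lambda^2$ to $I(0)$, and the region $x<1$ contributes $4\Lambda^2$. In this limit, Eq.~(\ref{eq:YI}) and assumption (2) cannot yield a bound on $\calC_\chi$ that is stronger than ours by more than a factor $\sqrt{1+1/\pi}=1.15$.

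\subsection{Mass-dimension 5 operators}

For dipoles, the region below $\Lambda^2$ supplies a logarithm that we wish to keep. We first show that
\begin{equation}
J\equiv\int_{x_0}^\infty|\hat F|^2\,\frac{dx}{x}\geq\pi+\ln\frac1{x_0}\qquad(r\leq x_0\leq1).
\label{eq:log}
\end{equation}

Integrate Eq.~(\ref{eq:jensen}) over $x_0<y<1$ with the weight $[y(y-x_0)]^{-1/2}$, and add $\pi h_0$ times the same inequality at $y=1$, where $h_0>0$. With $\kappa=\sqrt{1-x_0}$, the result is
\begin{equation}
\int_{x_0}^1\ln|\hat F|^2\,\frac{dx}{x}+\pi\big\langle h\ln|\hat F|^2\big\rangle\geq0,\qquad
h=h_0+\frac{2k}{\pi}\arctan\frac{\kappa}{k}.
\label{eq:mix}
\end{equation}
The second term of $h$ lies between $0$ and $2\kappa/\pi<1$. We can therefore choose $h_0>0$ such that $\langle h\rangle=1$. The variance of $h$ is at most the square of half its range, so
\begin{equation}
\langle h\ln h\rangle\leq\langle h(h-1)\rangle\leq\kappa^2/\pi^2 .
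\label{eq:var}
\end{equation}

The function $F_0=(1-x)^{-1/4}$ and its inverse both satisfy Eq.~(\ref{eq:jensen}) with $\Delta=0$. Hence Eq.~(\ref{eq:mix}) is an equality for $F_0$. Since $|F_0|^2=1/k$ on the cut, this equality reads
\begin{equation}
\pi\langle h\ln k\rangle=-\frac12\int_{x_0}^1\ln(1-x)\,\frac{dx}{x}\geq\frac{\kappa^2}{2}.
\label{eq:hk}
\end{equation}

Now write $J=\int_{x_0}^1|\hat F|^2dx/x+\pi\langle k|\hat F|^2\rangle$. Apply $X\geq1+\ln X$ to $X=|\hat F|^2$ in the first term, and $X\geq h[1+\ln(X/h)]$ to $X=k|\hat F|^2$ in the second. Equations~(\ref{eq:mix})--(\ref{eq:hk}) give
\begin{equation}
J\geq\ln\frac1{x_0}+\pi+\pi\langle h\ln k\rangle-\pi\langle h\ln h\rangle
\geq\ln\frac1{x_0}+\pi+\kappa^2\Big(\frac12-\frac1\pi\Big),
\end{equation}
which proves Eq.~(\ref{eq:log}). This bound is also nearly attained, since $F_0$ gives $J\simeq\pi+\ln(4/x_0)$ for small $x_0$.

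Any non-decreasing weight $u(x)$ that vanishes below $r$ is a positive superposition of step functions. Equation~(\ref{eq:log}) therefore implies
\begin{equation}
\int_r^\infty u\,|\hat F|^2\,\frac{dx}{x}\geq\int_r^1u\,\frac{dx}{x}+\pi u(1).
\label{eq:u}
\end{equation}
To choose $u$, we use three elementary estimates:
\begin{itemize}
\item $w_{\rm MDM}\geq1$ for $s\geq5m_\chi^2$;
\item $w_{\rm EDM}\geq1-6m_\chi^2/s$;
\item $s/(s-q^2)\geq1-\max(-q^2,0)/s$ for $s>\max(q^2,0)$.
\end{itemize}
They allow $u=(1-s_1/s)\,\theta(s-s_2)$, with
\begin{equation}
s_1=\max(-q^2,0)+\begin{cases}0&\text{(MDM)},\\ 6m_\chi^2&\text{(EDM)},\end{cases}
\qquad s_2=\max(s_1,\,5m_\chi^2,\,2q^2).
\end{equation}
For $s_2\leq\Lambda^2$, the right-hand side of Eq.~(\ref{eq:u}) is
\begin{equation}
N=\pi+\ln\frac{\Lambda^2}{s_2}-\frac{s_1}{s_2}-(\pi-1)\frac{s_1}{\Lambda^2}.
\end{equation}
Including the contribution of Eq.~(\ref{eq:pv}), we obtain for $\calC_\chi=\mu_\chi,d_\chi$
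\begin{equation}
\boxed{\;Y(q^2)\geq\frac{m_W^2\,\calC_\chi^2}{24\pi^2c_W^2}
\left[e^{-4\delta_0/\pi}N-\frac{\pi^2}{16}\,\theta(q^2-4m_\chi^2)\right]\;}
\label{eq:main5}
\end{equation}

\section{Limits from $e^+e^-$ colliders with $\sqrt s\geq M_Z$}
\label{sec:limits}

We take $s_W^2=0.231$, $m_W=80.37$ GeV and $M_Z=91.19$ GeV.

\subsection{LEP}

Table II of Ref.~\cite{Farina:2016rws} gives the LEP interval $-17<10^4\,Y<4$ at 95\% confidence level (C.L.). It is extracted from the fit of Ref.~\cite{Falkowski:2015krw}, with $\hat S$ and $\hat T$ marginalized. Its upper end benefits from a downward fluctuation, so we do not use it directly. We read the interval as a Gaussian likelihood, $10^4\,Y=-6.5\pm5.36$, and restrict it to $Y\geq0$. This gives the weaker limit
\begin{equation}
Y<7.1\times10^{-4}\qquad(95\%\ {\rm C.L.}).
\label{eq:YLEP}
\end{equation}
Using instead the older one-parameter fit $10^3\,Y=0.0\pm0.6$ \cite{Barbieri:2004qk} would weaken our limits on $\calC_\chi$ by about 30\%.

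The data have $|q^2|\leq(209\ {\rm GeV})^2$, so our bounds apply for $\Lambda\geq300$ GeV. We compare Eq.~(\ref{eq:YLEP}) with the smallest value that each lower bound takes over this range of $q^2$.

The fit treats $Y$ as a constant. At dimension 6 this is the usual approximation, with corrections suppressed by $q^2/\Lambda^2$. At dimension 5, $Y(q^2)$ varies logarithmically, and we assume that the fitted constant is not below its minimum. This holds for a positively weighted mean over the data, but we have not repeated the fit with its correlations. The LEP dipole limits should therefore be read as estimates.

From Eq.~(\ref{eq:main6}),
\begin{equation}
|a_\chi|,\,|b_\chi|<8.9\times10^{-7}\ {\rm GeV}^{-2}\;\frac{\rm TeV}{\Lambda}\;
\frac{e^{2\delta_0/\pi}}{\sqrt K}\;\eta\!\left(-\frac{(209\ {\rm GeV})^2}{\Lambda^2}\right).
\label{eq:LEP6}
\end{equation}
Rescattering weakens this limit by 7\% for $\delta_0=0.1$, and by a factor 2.7 for a phase as large as $\delta_0=\pi/2$. For dipoles, the limit is $1.51\times10^{-5}\mu_B$ divided by the square root of the bracket in Eq.~(\ref{eq:main5}). Values for all four operators are listed in Table~\ref{tab:limits}.

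\subsection{CEPC}

We consider the run at $\sqrt s=240$ GeV with 20 ab$^{-1}$, as in Ref.~\cite{Zhang:2022}. Our observable is the ratio $R$ of the hadronic to the $\mu^+\mu^-$ and $\tau^+\tau^-$ cross sections, in which the luminosity cancels. Such ratios were used to project limits on contact interactions and on $Y$ at FCC-ee in Ref.~\cite{Greljo:2024}. We derive the response here because we need it for a momentum-dependent $Y$.

At Born level, neglecting the $Z$ width, the cross section for a fermion $f$ with $N_c$ colors is
\begin{equation}
\sigma_f=\frac{N_c\pi\alpha^2}{3s}\sum A^2,\qquad
A=Q_eQ_f+\frac{\zeta\,g_eg_f}{s_W^2c_W^2},\qquad
\zeta=\frac{s}{s-M_Z^2},
\end{equation}
where $g_f=T_f^3-Q_fs_W^2$ and the sum runs over the four chirality combinations.

The self-energy enters in two ways. Its insertion between the neutral propagators couples to $v_f=c_W^2Q_f-\zeta g_f$. It also shifts the Lagrangian parameters at fixed $\alpha(0)$, $G_F$ and physical $Z$ mass, by
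\begin{equation}
\frac{\delta M_Z^2}{M_Z^2}=\frac{s_W^2}{c_W^2}\,Y(M_Z^2),\qquad
\delta s_W^2=-\frac{s_W^4}{c_W^2-s_W^2}\,Y(M_Z^2).
\end{equation}
Together these effects give
\begin{align}
\delta A&=-\frac{s}{m_W^2c_W^2}\,v_ev_f\,Y(s)+D\,Y(M_Z^2),\\
D&=\frac{\zeta}{c_W^2}\left[\frac{\zeta\,g_eg_f}{c_W^2}+\frac{s_W^2\,(Q_eg_f+Q_fg_e)}{c_W^2-s_W^2}\right].
\end{align}
At 240 GeV the required sums are
\begin{equation}
\begin{array}{c|ccc}
f&\ \sum A^2\ &\ \sum A\,v_ev_f\ &\ \sum A\,D\ \\ \hline
\mu,\tau&4.703&2.322&0.384\\
u,c&2.622&0.851&0.567\\
d,s,b&1.508&0.153&0.612
\end{array}
\end{equation}
and hence
\begin{equation}
\frac{\delta R}{R}=6.3\,Y(s)+0.44\,Y(M_Z^2).
\end{equation}
Both coefficients are positive. Equations~(\ref{eq:main6}) and (\ref{eq:main5}) give $Y(M_Z^2)\geq0$ for the parameters used below, so $\delta R/R\geq6.3\,Y(s)$. Unlike the LEP fit, this step needs no assumption about the momentum dependence of $Y$.

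For $\alpha=1/128$, the SM cross sections are 2.03 pb per lepton flavor and 12.7 pb for hadrons. We assume that half of the Born yield remains after acceptance cuts and the removal of radiative events. This leaves $4.1\times10^7$ lepton pairs and $1.3\times10^8$ hadronic events, so the relative statistical error on $R$ is $1.8\times10^{-4}$. The criterion $\chi^2=2.71$ with statistical errors only, which is the one used for CEPC in Ref.~\cite{Zhang:2022}, gives $Y(s)<4.7\times10^{-5}$. For $\Lambda\geq340$ GeV it follows that
\begin{equation}
|a_\chi|,\,|b_\chi|<2.3\times10^{-7}\ {\rm GeV}^{-2}\;\frac{\rm TeV}{\Lambda}\;
\frac{e^{2\delta_0/\pi}}{\sqrt K}\;\eta\!\left(\frac{s}{\Lambda^2}\right).
\label{eq:CEPC6}
\end{equation}
For dipoles, the reach is $3.9\times10^{-6}\mu_B$ divided by the square root of the bracket in Eq.~(\ref{eq:main5}). These projections require an SM prediction of matching accuracy. A relative systematic error of $10^{-3}$ on $R$ would weaken them by a factor 2.4.

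\begin{table}[htbp]
\caption{Upper limits at 95\% C.L. Our entries are for $\Lambda=1$ TeV and $\delta_0=0$. The moments $a_\chi$ and $b_\chi$ are in units of $10^{-7}$ GeV$^{-2}$, and $\mu_\chi$ and $d_\chi$ in units of $10^{-6}\mu_B$. The LEP dipole entries are estimates, and all CEPC entries are statistical projections.}
\label{tab:limits}
\begin{ruledtabular}
\begin{tabular}{lccccc}
&$m_\chi$ [GeV]&$|a_\chi|$&$|b_\chi|$&$|\mu_\chi|$&$|d_\chi|$\\ \hline
LEP, this work&$\lesssim1$&9.0&9.0&6.8&6.8\\
&50&9.1&9.0&6.8&6.9\\
&100&9.2&9.0&6.8&7.4\\
&300&10.6&9.1&7.8&12.6\\ \hline
CEPC, this work&$\lesssim1$&2.3&2.3&1.8&1.8\\
&50&2.3&2.3&1.8&1.8\\
&100&2.3&2.3&1.8&1.9\\
&300&2.7&2.3&2.0&3.1\\ \hline
CEPC monophoton \cite{Zhang:2022}&50&13&9.8&0.64&1.1\\
&100&24&14&1.4&3.2
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Discussion and conclusions}
\label{sec:con}

We now compare with other collider limits, setting $\delta_0=0$ as they do. None of these limits assumes that $\chi$ is the dark matter. Supernova cooling \cite{Chu:2019rok} gives separate constraints for masses below about 100 MeV.

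For the mass-dimension 6 operators and light $\chi$, the earlier LEP limits are $1.5\times10^{-5}$ GeV$^{-2}$ from monophotons \cite{Chu:2018qrm} and $6.3\times10^{-6}$ GeV$^{-2}$ from $\Gamma(Z\to\chi\bar\chi)<2$ MeV. Equation~(\ref{eq:LEP6}) gives $3.3\times10^{-6}$ GeV$^{-2}$ already at $\Lambda=300$ GeV. At $\Lambda=1$ TeV it is about 35 times stronger than the previous limit from the running of $\alpha$.

The monojet limit of Ref.~\cite{Arina:2020mxo} is quoted in Ref.~\cite{Adams:2026} as $3.2\times10^{-6}$ GeV$^{-2}$ for a Majorana fermion. A Dirac fermion is produced at twice the rate, so this corresponds to $2.3\times10^{-6}$ GeV$^{-2}$ here. Our LEP limit is stronger for $\Lambda\gtrsim0.42$ TeV. The contact description of monojet production, however, needs mediator masses of about 5 TeV or more \cite{Adams:2026}. At that scale Eq.~(\ref{eq:LEP6}) gives $1.8\times10^{-7}$ GeV$^{-2}$, more than ten times below the monojet limit. The recent recast of 139 fb$^{-1}$ of ATLAS data \cite{Bera:2026} still allows, at $m_\chi=300$ GeV, a rate equivalent to $a_\chi=1.3\times10^{-6}$ GeV$^{-2}$ in our normalization. LEP excludes this value for $\Lambda\geq1$ TeV.

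Table~\ref{tab:limits} shows that for $\Lambda\geq1$ TeV, existing LEP data already reach below the dimension-6 monophoton benchmarks projected for CEPC. Fermion-pair data at CEPC itself would improve on those benchmarks by factors of four to ten at $\Lambda=1$ TeV, and the gain grows linearly with $\Lambda$. It persists down to $\Lambda=340$ GeV, where the contact description of the monophoton signal is itself marginal. There, for $m_\chi=50$ GeV, Eq.~(\ref{eq:CEPC6}) gives $|a_\chi|<6.0\times10^{-7}$ GeV$^{-2}$ and $|b_\chi|<5.8\times10^{-7}$ GeV$^{-2}$.

For the mass-dimension 5 operators, the gain is mainly in mass reach. For light $\chi$, the invisible $Z$ width gives $2.7\times10^{-6}\mu_B$, which is stronger than our LEP estimate, and the monophoton projections of Ref.~\cite{Zhang:2022} are stronger than our CEPC projection. Above $M_Z/2$, the LEP monophoton limit is of order $10^{-5}\mu_B$ \cite{Fortin:2011hv,Chu:2018qrm} and disappears near $m_\chi=100$ GeV, whereas ours continues to several hundred GeV. At CEPC, our EDM reach is better than the monophoton reach at $m_\chi=100$ GeV, and both dipoles remain accessible beyond the kinematic limit of 180 GeV.

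These limits depend on assumption (1). Mediators that couple directly to SM fermions can generate other four-fermion operators, which could offset the effect of $Y$. Moreover, a nonzero $Y$ would not by itself identify a dark state, so a discovery would still need a missing-energy signal. For sectors that communicate through hypercharge alone and are not strongly self-interacting below $\Lambda$, fermion-pair production constrains the anapole moment and charge radius more tightly than monophoton searches at both LEP and CEPC.

\end{document}
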